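\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The affine Yang--Mills--Higgs flow]{Yang--Mills--Higgs metrics and their heat flow on compact affine manifolds}
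\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact affine manifold with any Riemannian metric, and without a parallel volume form, we show that the flat Higgs bundles carrying a Yang--Mills--Higgs metric are the polystable ones. For an arbitrary flat Higgs bundle we construct a renormalization under which the heat flow converges smoothly to a Yang--Mills--Higgs metric on each slope component of the graded object. It consists of iterated logarithms and a unipotent factor that is absent in the K\"ahler case.
\end{abstract}

\maketitle

\section{Introduction}

A manifold $M$ is affine if it is given an atlas with affine coordinate changes. Flat vector bundles on $M$ then play the role that holomorphic bundles have on a complex manifold. One says that $M$ is special if it also has a parallel volume form. Throughout, $M$ is compact and connected.

Loftin \cite{Lo09} constructed Hermitian--Einstein metrics on stable flat bundles over special affine manifolds with an affine Gauduchon metric. Biswas, Loftin and Stemmler \cite{BLS13} extended this to flat Higgs bundles, and Shen, Zhang and Zhang \cite{SZZ19} treated some non--compact special manifolds by a heat flow. These papers use the parallel volume form to define the degree, which excludes, for instance, the Hopf manifolds $(\RR^n\setminus\{0\})/2^{\mathbb Z}$.

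Our aim is to remove the hypotheses both on the manifold and on the bundle. Every Riemannian metric $g$ on $M$ determines a class $\xi_g\in H_1(M,\RR)$, which we call the \emph{drift}. The drift defines a degree, proportional to that of \cite{BLS13} in the special Gauduchon case. We first prove the following (see Section \ref{s:exist}):

\begin{theorem}\label{A}
Let $g$ be any Riemannian metric on a compact affine manifold $M$. A flat Higgs bundle over $M$ has an affine Yang--Mills--Higgs metric if and only if it is polystable. This metric is unique up to automorphisms of the Higgs bundle.
\end{theorem}

For an arbitrary flat Higgs bundle, consider the flow
\begin{equation}\label{flow}
h^{-1}\dot h\,=\,-K(h)\,,
\end{equation}
where $K$ is the extended mean curvature. For holomorphic bundles on Riemann surfaces, Haiden, Katzarkov, Kontsevich and Pandit described the analogous flow up to a bounded error by their iterated weight filtration \cite{HKKP17}, \cite{HKKP18}. Lam \cite{La26} extended this to semistable bundles with locally free graded object on K\"ahler manifolds. On complex Gauduchon manifolds, Chen, Li, Zhang and Zhang \cite{CLZZ26} found the limiting eigenvalues of $K$ and, in the astheno--K\"ahler case, the limiting sheaf. The limit of the harmonic flow on a flat bundle was identified in \cite{Zh21}.

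Unlike the K\"ahler flow, \eqref{flow} has no Donaldson functional in general, and its asymptotics are different. Write $\log^{(j)}$ for the $j$--fold iterated logarithm, and $u_*h:=h(u^{-1}\cdot\,,u^{-1}\cdot)$. The main result is the following (see Section \ref{s:asym}):

\begin{theorem}\label{B}
Let $(E,\nabla,\varphi)$ be any flat Higgs bundle of rank $r$ over $(M,g)$. There exist
\begin{itemize}
\item a filtration $0=E_0\subset\cdots\subset E_q=E$ by flat Higgs subbundles with polystable quotients $G_k$, and a smooth splitting of it, identifying $E$ with $G:=\bigoplus G_k$,
\item functions $\rho_k(t)=-\mu(G_k)\,t+\sum_{j=1}^{r-1}w_{k,j}\log^{(j)}t$ with $w_{k,j}\in\RR$, and
\item a nilpotent endomorphism $N$ of the flat Higgs bundle $G$,
\end{itemize}
with the following property. Put
\[
u(t)\,:=\,\Big(\bigoplus\nolimits_k e^{\rho_k(t)/2}\id_{G_k}\Big)\circ e^{-tN}\,.
\]
Then for every solution $h(t)$ of \eqref{flow}, as $t\to\infty$,
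\[
(u\nabla u^{-1},\,u\varphi u^{-1},\,u_*h)\,\longrightarrow\,(\nabla_G,\,\varphi_G,\,h_\infty)\quad\text{in }C^\infty,
\]
where $h_\infty$ is a metric on $G$ with $K(h_\infty)=\bigoplus\mu(G_k)\id_{G_k}$. The filtration and the functions $\rho_k$ are given by an algebraic construction in which $g$ enters only through $\xi_g$.
\end{theorem}

Thus the renormalized metrics are not merely bounded: they converge. The drift decides whether the K\"ahler description survives (see Section \ref{s:cons}):

\begin{theorem}\label{C}
If $E$ is semistable, then $\sup_M|K-\mu(E)\id|=O(t^{-1/2})$ along \eqref{flow}. Moreover:
\begin{enumerate}
\item[(i)] If $\xi_g=0$, this bound improves to $O(t^{-1})$. Also, Theorem \ref{B} holds with $N=0$, and its filtration is the Harder--Narasimhan filtration refined by the iterated weight filtration of \cite{HKKP17}.
\item[(ii)] If $\xi_g\neq0$, there is a semistable flat bundle of rank two for which the rate $t^{-1/2}$ is attained, and for which Theorem \ref{B} fails with $N=0$, whatever the splitting and the functions $\rho_k$.
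\end{enumerate}
\end{theorem}

Both cases occur on special affine manifolds.

The proof of Theorem \ref{A} adapts Simpson's argument \cite{Si88}. From \cite{HKKP17} and \cite{HKKP18} we take the use of approximate solutions with integrable error, the correction by a Green operator, and the repeated substitution $\tau=\log t$. A reduction to a finite--dimensional slice is also used in \cite{La26}, and the description of weight filtrations as norm minimizers appears in \cite{HKKP17} and \cite{IN23}. The way $N$ changes the weights is modelled on the filtration attached by B\'enard and Breuillard \cite{BB23} to biased random walks on nilpotent groups.

\section{Preparations}

In local affine coordinates put $a^{ij}:=\frac14g^{ij}$ and $L:=a^{ij}\partial_i\partial_j$. This is the operator $\tr_g\partial\overline\partial$ of \cite{BLS13}.

\begin{lemma}
There is a unique smooth positive density $dm$ of total mass one such that the image of $L$ consists of the functions of integral zero.
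\end{lemma}

\begin{proof}
The operator $L$ has index zero, and its kernel consists of the constants. So the densities annihilating its image form a line. By the maximum principle the image contains no positive function, so a generator of this line does not change sign. It has no zeros, by the strong maximum principle for the adjoint equation.
\end{proof}

All integrals over $M$ are taken against $dm$. The \emph{drift} is the functional on $H^1(M,\RR)$ given on closed forms by
\[
\xi_g[\eta]\,:=\,\int_M a^{ij}\partial_i\eta_j\,.
\]
We extend it linearly to complex classes.

Recall that a flat Higgs bundle is a complex vector bundle $E$ with a flat connection $\nabla$ and a parallel section $\varphi$ of $T^*M\otimes\End E$ satisfying $\varphi\wedge\varphi=0$. Neither condition on $\varphi$ is used below. Our induction needs the following wider class of objects, in which $M$ may be a point.

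\begin{definition}
Fix a Hermitian bundle $W$ on $M$. A \emph{system} is a flat bundle $(E,\nabla)$ with smooth sections $\varphi$ of $W\otimes\End E$ and $B$ of $\End E$. If $M$ is a point, we also allow a compact group $U$ acting on $E$, and unitarily on $W$, and fixing $\varphi$ and $B$. Metrics, subbundles, splittings and bundle maps are then understood to be $U$--invariant.

A system is \emph{regular} if $B$ is a real constant, or if $M$ is a point and $B$ is diagonalizable with real eigenvalues.
\end{definition}

Let $\varphi_b$ be the components of $\varphi$ in a unitary frame of $W$. Given a Hermitian metric $h$, with matrix $H$ in a flat frame, put $\nabla^h:=d+H^{-1}dH$ and
\begin{equation}\label{K}
K(h)\,=\,K_E(h)\,:=\,a^{ij}[\nabla^h_i,\nabla_j]+\sum\nolimits_b[\varphi_b,\varphi_b^*]+B+B^*\,.
\end{equation}
The first term equals $-a^{ij}\partial_j(H^{-1}\partial_iH)$. A flat Higgs bundle is a regular system with $W=T^*M\otimes\CC$ and $B=0$, and then $K$ is the extended mean curvature of \cite{BLS13}. The metric is \emph{Yang--Mills--Higgs} if $K$ is a constant scalar.

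We set $\deg E:=\int_M\tr K(h)$ and $\mu(E):=\deg E/\rank E$. Since
\[
\deg E\,=\,-\xi_g[d\log\det H]+2\operatorname{Re}\int_M\tr B\,,
\]
the degree does not depend on $h$. If $\nu$ is a parallel volume form and $g$ is affine Gauduchon, then $dm$ is proportional to $\omega_g^{\dim M}/\nu$, and we recover the degree of \cite{BLS13} up to a positive factor. Subtracting $\mu(E)/2$ from $B$ makes the slope zero.

A \emph{subsystem} is a subbundle preserved by $\nabla$, $B$ and the $\varphi_b$. A system is \emph{stable} (\emph{semistable}) if $\mu(F)<\mu(E)$ (respectively, $\mu(F)\le\mu(E)$) for all subsystems $0\ne F\ne E$. It is \emph{polystable} if it is a direct sum of stable systems of equal slope. Morphisms are parallel, so systems form an abelian category of finite length, on which the degree is additive. Hence Harder--Narasimhan and Jordan--H\"older filtrations exist, and Schur's lemma holds for stable systems of a given slope.

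Give $(T^*M\otimes\CC)\oplus W$ the metric defined by $a^{ij}$ and the metric of $W$. For a section $f$ of $\End E$, and an $\End E$--valued section $\alpha=(\alpha_j,\alpha_b)$ of this bundle, put
\begin{gather*}
\cD f:=(\nabla f,[\varphi,f])\,,\qquad
\delta\alpha:=-a^{ij}\nabla^h_i\alpha_j+\sum\nolimits_b[\varphi_b^*,\alpha_b]\,,\\
Pf:=\delta\cD f-[B,f]\,,\qquad P'f:=(P(f^*))^*\,.
\end{gather*}
If we add $\alpha$ to $(\nabla,\varphi)$ and $\beta$ to $B$, keeping $h$ fixed, then $\nabla^h_i$ changes by $-\alpha_i^*$. So \eqref{K} becomes
\begin{equation}\label{deform}
K+(\beta-\delta\alpha)+(\beta-\delta\alpha)^*+[\alpha,\alpha^*]\,,
\end{equation}
where the last bracket is summed over a unitary frame. Let $F$ be a subsystem, with orthogonal projection $\pi$. Applying \eqref{deform} to $E$ as a deformation of $F\oplus E/F$ gives
\begin{equation}\label{CW}
\deg F\,=\,\int_M\big(\tr(\pi K)-|\cD\pi|^2\big)\,.
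\end{equation}
The Jacobi identity, the Leibniz rule and $(\nabla f)^*=\nabla^h(f^*)$ give
\begin{gather}
P'f\,=\,Pf+[K,f]\,,\label{PP}\\
\langle Pf,f\rangle+\langle f,P'f\rangle\,=\,-L|f|^2+|\cD f|^2+|\cD(f^*)|^2\,.\label{Boch}
\end{gather}
The terms containing $B$ cancel in \eqref{Boch}, because $\ad B^*$ is adjoint to $\ad B$.

If $h'=hf$, with $f=e^s$ and $s=s^*$, then
\begin{equation}\label{diff}
K(h')-K(h)=-a^{ij}\nabla_j(f^{-1}\nabla_i^hf)+\sum\nolimits_b[\varphi_b,f^{-1}[\varphi_b^*,f]]+f^{-1}[B^*,f]\,.
\end{equation}
In particular, $P'$ is the linearization of $K$. Multiply \eqref{diff} by $s$ and take the trace. The last term drops out. Computing in a unitary eigenbasis of $s$, with eigenvalues $\lambda_p$, we get
\begin{gather}
\tr\big(s(K(h')-K(h))\big)\,=\,-\tfrac12L|s|^2+\cE(s)\,,\label{key}\\
\cE(s)\,:=\,\sum\nolimits_{p,q}\Psi(\lambda_q-\lambda_p)\,|(\cD s)_{qp}|^2\,,\qquad\Psi(x):=\frac{e^x-1}{x}>0\,.\notag
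\end{gather}
For $B=0$ this is the identity used in \cite{SZZ19}.

\begin{lemma}\label{hodge}
Assume $K(h)=0$, and let $\cH$ be the algebra of endomorphisms of the system $E$. Then $\cH=\ker P$, and $\cH$ is closed under adjoints. If $\Pi$ is the $L^2$ projection onto $\cH$, then $P$ is an automorphism of $\ker\Pi$. The maps $\delta$, $P$ and $\Pi$ are $\cH$--linear on both sides, and the last two commute with adjoints. The metrics with $K=0$ are the $hf$ with $f\in\cH$ positive.
\end{lemma}

\begin{proof}
We have $P=P'$ by \eqref{PP}. If $Pf=0$, integrating \eqref{Boch} gives $\cD f=0$, and then $[B,f]=0$. So $\ker P=\cH=\cH^*$. Thus $\cH$ also commutes with $\nabla^h$ and $\varphi^*$, which gives the linearity. For $f\in\cH$ we have $\tr(fPX)=-L\tr(fX)$, so $\Pi P=0$. As $P$ has index zero, its image is $\ker\Pi$. Finally, if $K(he^s)=0$, then \eqref{key} gives $\cD s=0$, and \eqref{diff} gives $[B^*,e^s]=0$. The converse is clear from \eqref{diff}.
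\end{proof}

\section{Existence of the metrics}\label{s:exist}

\subsection{Estimates for the flow}

Let $d(h,he^s):=\sup_M|s|$. This is a complete gauge invariant distance on continuous Hermitian metrics. A family of metrics is called \emph{bounded} if it is bounded for $d$.

We allow systems to depend on time. The \emph{defect} of a family $h(t)$ is $h^{-1}\dot h+K(h)$, and a \emph{solution} is a family with zero defect. For a family $u(t)$ of bundle automorphisms, write $X_u:=uXu^{-1}$, and let
\[
u\cdot E:=(\nabla_u,\varphi_u,B_u)\,,\qquad u\star E:=(\nabla_u,\varphi_u,B_u+\dot uu^{-1})\,.
\]
If $h$ has defect $R$ for $E$, then $u_*h$ has defect $R_u$ for $u\star E$.

Let $h_1$ and $h_2=h_1e^s$ have defects $R_1$ and $R_2$. By \eqref{key},
\begin{equation}\label{keyt}
\tfrac12(\partial_t-L)|s|^2+\cE(s)\,=\,\tr\big(s(R_2-R_1)\big)\,.
\end{equation}
So for $t\ge T$ the maximum principle gives
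\begin{equation}\label{comp}
d(h_1(t),h_2(t))\,\le\,d(h_1(T),h_2(T))+\int_T^t\sup_M\big(|R_1|_{h_1}+|R_2|_{h_2}\big)\,.
\end{equation}
Along a solution for a time--independent system, \eqref{PP} and \eqref{Boch} give
\begin{equation}\label{Kt}
\dot K=-PK\,,\qquad(\partial_t-L)|K|^2=-2|\cD K|^2\,.
\end{equation}
In particular, $\sup_M|K|$ does not increase.

\begin{lemma}\label{reg}
Consider a family of systems whose coefficients are bounded together with all space and time derivatives. Let $h(t)$, $t\in[T,T')$, be a bounded solution with $\sup_M|K|$ bounded. Then $h(t)$ is bounded in $C^1(M)$, and all its derivatives are bounded for $t\ge T+\eps$. The bounds depend only on the given ones and on $\eps$.
\end{lemma}

\begin{proof}
In fixed smooth local frames,
\[
HK\,=\,-LH+a^{ij}\partial_jH\,H^{-1}\partial_iH+O(1+|dH|)\,.
\]
Suppose that $\sup|dH|$ tends to infinity along a sequence of metrics satisfying the given bounds. Rescale the coordinates at maximum points so that this supremum becomes one. By elliptic $L^p$ estimates, a subsequence converges in $C^1_{\rm loc}$ to a bounded nonconstant solution of $\sum\partial_i(H^{-1}\partial_iH)=0$ on Euclidean space. This is a harmonic map to the symmetric space of positive Hermitian matrices. But a harmonic map with bounded image from Euclidean space to a Cartan--Hadamard manifold is constant \cite{Ch80}. This proves the $C^1$ bound. Now $\dot H-LH$ is bounded, and the parabolic $L^p$ and Schauder estimates give the rest.
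\end{proof}

For a time--independent system, the parabolic equation \eqref{flow} therefore has a unique solution for all later times, from any initial metric.

\begin{lemma}\label{liou}
Let $E$ be a time--independent system in which $B$ has real eigenvalues. A solution defined for all $t\in\RR$, and bounded with all its derivatives, has $K=0$.
\end{lemma}

\begin{proof}
The function $I(t):=\int_M|K|^2$ is bounded and non--increasing. Take a limit $\hat h$ of translates $h(t+t_i)$ with $t_i\to-\infty$. Along $\hat h$, the integral of $|K|^2$ is constant and equal to $\sup I$. By \eqref{Kt} we have $\cD K=0$, and hence $\dot K=[B,K]$. Since $\ad B$ has real eigenvalues and $K$ is bounded for $t\in\RR$, it follows that $K$ is independent of $t$. Then $\hat h(t)=\hat h(0)e^{-tK}$, which is bounded only if $K=0$. So $\sup I=0$.
\end{proof}

The following criterion will be used twice in Section \ref{s:asym}.

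\begin{lemma}\label{crit}
Let $h(t)$ be a solution for a time--independent system $E$. Suppose that $\dot uu^{-1}$ is bounded, and that $u\star E$ converges with all derivatives to a system $G$ in which $B$ has real eigenvalues. Suppose that the set $\mathcal Z$ of metrics with $K_G=0$ is nonempty. For each $h'\in\mathcal Z$ and all large $T$, assume that there is a family $k_T(t)$, $t\ge T$, converging for $d$ as $t\to\infty$, such that
\[
\sup_{t\ge T}d\big(u_*h(t),k_T(t)\big)\,\le\,d\big(u_*h(T),h'\big)+o(1)\qquad(T\to\infty)\,.
\]
Then $u_*h$ converges in $C^\infty$ to an element of $\mathcal Z$.
\end{lemma}

\begin{proof}
The hypothesis shows that $u_*h$ is bounded. So its mean curvature for $u\star E$ is bounded, by \eqref{Kt}. Lemmas \ref{reg} and \ref{liou} give $T_i\to\infty$ with $u_*h(T_i)\to h'\in\mathcal Z$. The hypothesis for this $h'$ and $T=T_i$ shows that $u_*h$ is Cauchy. The convergence is smooth by Lemma \ref{reg}.
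\end{proof}

\subsection{A destabilizing subsystem}

\begin{proposition}\label{exist}
A stable regular system of slope zero has a metric with $K=0$.
\end{proposition}

\begin{proof}
Let $h(t)=h_0e^{s(t)}$ be the solution starting at $h_0$, and put $K_0:=K(h_0)$. By Lemmas \ref{reg} and \ref{liou}, it suffices to bound $s$. As $K$ is bounded, \eqref{key} and the mean value inequality give $\sup|s|\le C(1+\|s\|_{L^2})$. Also $\int_M\tr s=0$, since the degree is zero.

If $s$ is unbounded, choose times $t_i$ at which $l_i:=\|s(t_i)\|_{L^2}\to\infty$ and $\frac d{dt}\|s\|_{L^2}^2\ge0$. By \eqref{keyt},
\begin{equation}\label{ineq}
\int_M\big(\cE(s(t_i))+\tr(K_0\,s(t_i))\big)\,\le\,0\,.
\end{equation}
Put $\sigma_i:=s(t_i)/l_i$ and divide \eqref{ineq} by $l_i$. As $l\to\infty$, the function $l\Psi(lx)=\int_0^le^{yx}dy$ increases to $1/|x|$ for $x<0$, and to $\infty$ for $x\ge0$. Hence the $\sigma_i$ are bounded in $L^\infty$ and in $L^2_1$. A subsequence converges weakly in $L^2_1$ and almost everywhere to some $\sigma$ with $\|\sigma\|_{L^2}=1$ and $\int_M\tr\sigma=0$.

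Let $\lambda_p$ now denote the eigenvalues of $\sigma$. Replace $l_i$ by a fixed $l$ in the weights, use weak lower semicontinuity, and let $l\to\infty$. We obtain $(\cD\sigma)_{qp}=0$ whenever $\lambda_q\ge\lambda_p$, and
\begin{equation}\label{lim}
\int_M\Big(\tr(K_0\sigma)+\sum_{\lambda_q<\lambda_p}\frac{|(\cD\sigma)_{qp}|^2}{\lambda_p-\lambda_q}\Big)\,\le\,0\,.
\end{equation}
Thus $d\tr\sigma^k=0$ for all $k$. So the eigenvalues are constant, and they are not all equal.

For $\lambda_{\min}<c<\lambda_{\max}$, let $\pi_c$ be the spectral projection for the eigenvalues less than $c$. It is a polynomial in $\sigma$, and $(1-\pi_c)(\cD\pi_c)\pi_c=0$. In a unitary frame with $\nabla=d+\Gamma$, this gives
\[
d\pi_c\,=\,-(1-\pi_c)\Gamma\pi_c-\pi_c\Gamma^*(1-\pi_c)\,.
\]
So $\pi_c$ is smooth, and its image $F_c$ is preserved by $\nabla$ and $\varphi$.

We check that $B$ preserves $F_c$. By regularity we may assume that $M$ is a point. Use unitary eigenbases of the $s(t_i)$, which we may take to converge, and let $x_{qp}$ be the $q$--th eigenvalue minus the $p$--th. Since $e^x\le C+x(e^x-1)$, the inequality \eqref{ineq} gives
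\[
|\varphi|^2_{h(t_i)}\,=\,\sum e^{x_{qp}}|\varphi_{qp}|^2\,\le\,Cl_i\,.
\]
As $K$ is bounded, \eqref{K} now gives $|e^{x_{qp}/2}B_{qp}+e^{-x_{qp}/2}\overline{B_{pq}}|\le Cl_i$. If $\lambda_q>\lambda_p$, then $x_{qp}/l_i$ has a positive limit, so $B_{qp}\to0$. Hence $F_c$ is a subsystem.

Finally, $\int\pi_c\,dc=\lambda_{\max}-\sigma$, and $\int|\cD\pi_c|^2dc$ is the sum in \eqref{lim}. So \eqref{CW} and \eqref{lim} give $\int\deg F_c\,dc\ge0$, contradicting stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $B=-\mu(E)/2$. Existence follows by applying Proposition \ref{exist} to the stable summands, and uniqueness follows from Lemma \ref{hodge}. Conversely, if $K=0$, then \eqref{CW} gives $\deg F\le0$ for each subsystem $F$. Equality forces $\cD\pi=0$, and then $F^\perp$ is also a subsystem. Polystability follows by induction on the rank.
\end{proof}

\section{Asymptotics of the flow}\label{s:asym}

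Until Section \ref{ss:HN}, $E$ is a semistable regular system of slope zero, and $\ell$ is the length of its Jordan--H\"older filtration.

\subsection{A finite--dimensional model}

Let $G$ be the direct sum of the Jordan--H\"older quotients. Give it a direct sum metric $h_0$ with $K_G(h_0)=0$. From now on $\cH$, $\cD$, $\delta$, $P$ and $\Pi$ refer to $(G,h_0)$. Let $p_1,\dots,p_\ell\in\cH$ be the projections to the summands. We say that $X$ has \emph{order} $\ge k$ if $p_iXp_j=0$ for $j-i<k$. The maps $\delta$, $\Pi$ and $P^{\pm1}$ preserve order. A smooth splitting presents $E$ as a deformation of $G$ by a pair $(\alpha,\beta)$ of order $\ge1$.

\begin{lemma}\label{normal}
The splitting can be chosen so that $N:=\beta-\delta\alpha$ lies in $\cH$.
\end{lemma}

\begin{proof}
Suppose that $X:=(1-\Pi)(\beta-\delta\alpha)$ has order $\ge k\ge1$. Solve $P\sigma=-X$ with $\sigma$ of order $\ge k$. The gauge transformation $1+\sigma$ changes $\beta-\delta\alpha$ by $P\sigma$ plus terms of order $\ge k+1$. After finitely many steps, $X=0$.
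\end{proof}

Fix such a splitting. Note that $N$ is nilpotent. Write $G=\bigoplus S_i\otimes\CC^{n_i}$, orthogonally, with the $S_i$ stable and pairwise non--isomorphic. Then $\cH=\prod\Mat_{n_i}(\CC)$ and $\sum n_i=\ell$. Fix $x\in M$, and put $V:=G_x=E_x$ and $U':=\prod{\rm U}(S_{i,x})$. The $U'$--invariant endomorphisms of $V$ form the algebra $\cH$. So the $U'$--invariant metrics on $V$ are identified with the metrics on $G$ satisfying $K_G=0$.

With the $L^2$ inner product, $\cH\alpha\cH$ is a finite--dimensional unitary $\cH$--bimodule. It is therefore an orthogonal sum of bimodules $\Hom(\CC^{n_i},\CC^{n_j})$. Each of these embeds isometrically in $(W_{ij}\otimes\End V)^{U'}$, where $W_{ij}:=\Hom(S_{i,x},S_{j,x})^*$, by tensoring with a multiple of the canonical invariant element. Summing, we obtain a unitary representation $W'$ of $U'$ and an element $A\in(W'\otimes\End V)^{U'}$ such that $\alpha\mapsto A$ extends to an isometry of bimodules $\cH\alpha\cH\to\cH A\cH$.

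For $f\in\cH$ we have $\int_M\tr(f[\alpha,\alpha^*])=\langle[f,\alpha],\alpha\rangle_{L^2}$, and likewise for $A$ and for conjugates. Hence
\begin{equation}\label{model}
\Pi[\alpha_y,\alpha_y^*]\,=\,[A_y,A_y^*]\qquad\text{for all }y\in\cH^\times\,.
\end{equation}
The \emph{model} of $E$ is the system over a point with space $V$, group $U'$, and $(\varphi,B)=(A,N)$.

Let $\fA=\fA(E)$ be the algebra of all linear maps of $V$ that preserve $F_x$ for every $n$ and every subsystem $F\subset E^{\oplus n}$ of degree zero. Let $\fR$ be its radical.

\begin{lemma}\label{alg}\mbox{}
\begin{enumerate}
\item[(i)] The map $F\mapsto F_x$ is a bijection from the subsystems of $E^{\oplus n}$ of degree zero to the $\fA$--submodules of $V^{\oplus n}$.
\item[(ii)] We have $N\in\fR$. The class of $N$ in $\fR/\fR^2$ depends only on $E$ and $\xi_g$. It is zero if $\xi_g=0$, in particular if $M$ is a point.
\item[(iii)] The algebra $\fA$ is generated by $U'$ and the components $A_b$, and $\fR$ is the ideal generated by the $A_b$.
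\end{enumerate}
\end{lemma}

\begin{proof}
First, every endomorphism $f$ of the system $E$ lies in $\cH$. Indeed, $Pf=Tf$, where $Tf:=[\beta,f]-\delta[\alpha,f]$. For $f_0\in\cH$ we have $Tf_0=[N,f_0]\in\cH$. So $f_1:=(1-\Pi)f$ satisfies $Pf_1=(1-\Pi)Tf_1$. As $T$ raises the order, $f_1=0$.

Now let $F\subset E^{\oplus n}$ have degree zero. Split $F$ as in Lemma \ref{normal}, and apply the above to the inclusion, viewed as an endomorphism of $F\oplus E^{\oplus n}$. It follows that $F$ is the image of an orthogonal projection $p\in\Mat_n(\cH)$. The image of such a $p$ is a subsystem of $E^{\oplus n}$ exactly when $(1-p)\alpha p=0=(1-p)\beta p$, that is, when
\[
(1-p)Ap\,=\,0\,=\,(1-p)Np\,.
\]
In that case its degree is $2\operatorname{Re}\tr(pN)$ by \eqref{deform}, and this vanishes because $N$ is nilpotent.

So (i) holds for the algebra $\fB$ generated by $U'$, $N$ and the $A_b$. In particular $\fB\subset\fA$. Since $\fB$ is a $\fB$--submodule of $\End V\cong V^{\oplus\dim V}$, it is preserved by $\fA$. Hence $\fA=\fB$, which proves (i). The ideal generated by $N$ and the $A_b$ is nilpotent, and the quotient is spanned by $U'$. So this ideal is $\fR$.

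An element of $\fR$ is determined modulo $\fR^2$ by its action on the $\fA$--modules of length two. These are subquotients of some $V^{\oplus n}$. By (i), they are the fibers of extensions $0\to S\to F\to S'\to0$ of stable systems of slope zero. As $\fR$ kills simple modules, the diagonal blocks of $\alpha$ and $\beta$ on $F$ vanish. Thus $S$ and $S'$ are summands of $G^{\oplus n}$, and $N$ acts through a morphism $S'\to S$.

This morphism is zero unless $S'\cong S$. In that case, identifying $S'$ with $S$, it is a scalar $c$. Let $\eta$ and $\beta'$ be the off--diagonal blocks of $\nabla$ and $B$ on $F$. By regularity $\beta'$ is a commutator with $B_S$, so $\tr\beta'=0$. By flatness $\tr\eta$ is closed, and its class does not depend on the splitting of $F$. Taking the trace in $N=\beta-\delta\alpha$ and integrating, we get
\begin{equation}\label{c}
c\cdot\rank S\,=\,\xi_g[\tr\eta]\,.
\end{equation}
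This proves (ii).

If $M$ is a point, then $N\in\fR^2$, so $N$ is redundant as a generator. Otherwise $\beta=0$. Then $(1-p)Ap=0$ implies $(1-p)Np=0$, and the proof of (i) works with $N$ omitted from $\fB$. This proves (iii).
\end{proof}

Since $\cH$ commutes with $U'$, the lemma shows that for $y\in\cH^\times$ with $|A_y|\le1$,
\begin{equation}\label{NA}
|N_y|\le C|A_y|\,,\qquad\text{and}\qquad|N_y|\le C|A_y|^2\ \text{ if }\xi_g=0\,.
\end{equation}

\subsection{The weight filtration with drift}

Put $\fR_0:=\fA$. Let $\fR=\fR_1\supset\fR_2\supset\cdots$ be the smallest chain of subspaces with
\[
\fR_i\fR_j\subset\fR_{i+j}\,,\qquad[N,\fR_j]\subset\fR_{j+2}\qquad(i,j\ge1)\,.
\]
It depends only on the class of $N$ modulo $\fR^2$. Write $e^{-tN}Ae^{tN}=\sum_jt^jA^{(j)}$, and give the components of $A^{(j)}$ the weight $2j+1$. By Lemma \ref{alg} (iii) and the Leibniz rule, $\fR_k$ is spanned by the words of total weight at least $k$ in these components and in the elements of $U'$.

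Call an increasing real filtration $V_{\le\lambda}$ of $V$ \emph{admissible} if $\fR_jV_{\le\lambda}\subset V_{\le\lambda-j}$ for all $j\ge0$. Equivalently, it is the spectral filtration of a self--adjoint $w\in\cH$ such that each $A^{(j)}$ has only components of $\ad w$--degree at most $-(2j+1)$.

\begin{lemma}\label{weight}
There is a unique admissible filtration minimizing $\sum_\lambda\lambda^2\dim\gr_\lambda V=\tr w^2$. For it, let $A'$ be the sum over $j$ of the components of $A^{(j)}$ of degree $-(2j+1)$. Then the system $V':=(V,A',w/2)$ over a point, with group $U'$, is regular and semistable of slope zero. Its length is less than $\ell$, unless $A=0$.
\end{lemma}

\begin{proof}
The set of admissible $w$ is closed, and it contains $2\sum_ii\,p_i$. So a minimizer exists. Any two $U'$--invariant filtrations have a common invariant splitting, and the average of two admissible gradings is admissible. Uniqueness follows from strict convexity.

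Adding scalars to $w$ shows that $\deg V'=\tr w=0$. Let $F$ be a subsystem of $V'$, with orthogonal projection $\pi$. Then $F$ is graded by $w$, so it is preserved by each homogeneous component of $A'$. Hence $w-\eps\pi$ is admissible for small $\eps>0$. Minimality gives $\deg F=\tr(w\pi)\le0$.

As a representation of $U'$, the space $V$ has length $\ell$. If $V'$ also has length $\ell$, then its stable factors are irreducible under $U'$. On each of them $w$ is a scalar, which is zero because the degree is zero. Then $w=0$, and admissibility forces $A=0$.
\end{proof}

If $A=0$, then $\alpha$, $N$ and $\beta$ all vanish, and $E$ is polystable.

\begin{definition}\label{iter}
The \emph{iterated filtration} of $E$, indexed by $\RR^{\ell-1}$ with the lexicographic order, is defined by induction on $\ell$. If $A=0$, it is trivial with label zero. Otherwise, refine the filtration in Lemma \ref{weight} by the iterated filtration of $V'$, which filters each $\gr_\lambda V$. The first entry of the label is $\lambda$, and labels are padded with zeros.
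\end{definition}

Each step is $U'$--invariant and lies between some $V_{<\lambda}$ and $V_{\le\lambda}$. So the steps are $\fA$--submodules with semisimple quotients. By Lemma \ref{alg} (i), they form a filtration of $E$ with polystable quotients.

The subsystems of $(V')^{\oplus n}$ of degree zero are the graded subspaces of $(\gr V)^{\oplus n}$ of total weight zero that are preserved, for every $j$, by the maps of degree $-j$ induced by $\fR_j$. Thus $\fA(V')$ is determined by the $\fR_j$. Together with Lemma \ref{alg} (ii), this shows that the iterated filtration depends on $g$ only through $\xi_g$.

\subsection{Convergence in the semistable case}

\begin{proposition}\label{ss}
There are commuting diagonalizable $w_1,\dots,w_{\ell-1}\in\cH$, whose joint eigenspaces split the iterated filtration with the labels as eigenvalues, such that for
\[
v(t):=\exp\Big(\tfrac12\sum\nolimits_jw_j\log^{(j)}t\Big)\,,\qquad u(t):=v(t)\,e^{-tN}
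\]
the following hold.
\begin{enumerate}
\item[(a)] $|A_u|+|N_u|=O(t^{-1/2})$. Hence $u\cdot E$ differs from $G$ by $O(t^{-1/2})$ in every $C^k$ norm.
\item[(b)] For every solution $h$, the metrics $u_*h$ converge in $C^\infty$ to a metric with $K_G=0$.
\item[(c)] If $\xi_g=0$, then $|N_u|=O(t^{-1})$, and $uv^{-1}$ converges in $\cH^\times$. So (a) and (b) also hold for $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
The second assertion of (a) follows from the first, since $\cH\alpha\cH$ is finite--dimensional and $\beta_u=N_u+\delta\alpha_u$. Also, (a) implies (c). Indeed, $tN_v=tN_u$ is bounded by \eqref{NA}. Its blocks are constant multiples of products of powers of $t$ and of iterated logarithms, so it converges. Therefore $uv^{-1}=\exp(-tN_v)$ converges.

We use induction on $\ell$, for all $M$ and $U$ at once. If $A=0$, take $u=1$; the model flow is then stationary, and only Step 3 is needed.

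\smallskip
\emph{Step 1: construction of $u$.} Apply the inductive hypothesis, including (c), to $V'$, with time variable $\tau$. We get a family $v'(\tau)$ such that $v'_*\chi$ converges for every solution $\chi$ for $V'$, and $A'_{v'}$ is bounded. Moreover $w_{v'}\to w^0$, where $w^0$ is the endomorphism induced by $w$ on the Jordan--H\"older graded object of $V'$. The family $v'$ commutes with $w^0$. We modify it so that it commutes with $w$.

Let $\pi_\lambda$ and $\pi^0_\lambda$ be the spectral projections of $w$ and $w^0$. They are given by the same polynomials. So $c:=\sum\pi^0_\lambda\pi_\lambda$ satisfies $cw=w^0c$ and $c_{v'}\to1$. In particular, $c$ is invertible and preserves the iterated filtration of $V'$. The family $\tilde v:=c^{-1}v'c$ commutes with $w$, and $\tilde v(v')^{-1}\to c^{-1}$. Hence $\tilde v_*\chi$ still converges, and $A'_{\tilde v}$ is still bounded.

Put $v(t):=\tilde v(\log t)\,t^{w/2}$, which has the required form. Let $z(t):=t^{w/2}e^{-tN}$. Admissibility gives, for some $\eps>0$,
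\begin{equation}\label{Az}
t^{1/2}A_z\,=\,A'+O(t^{-\eps})\,.
\end{equation}
The norms of $\tilde v(\log t)^{\pm1}$ are bounded by a power of $\log t$. So $|A_u|=O(t^{-1/2})$, and \eqref{NA} completes the proof of (a).

\smallskip
\emph{Step 2: $u_*\kappa$ converges for every solution $\kappa$ for the model.} We have $N_z+\dot zz^{-1}=w/(2t)$. So by \eqref{Az}, in the time $\tau=\log t$, the family $\kappa^\sharp:=z_*\kappa$ is a solution for a system $(V,A'+O(e^{-\eps\tau}),w/2)$.

Fix a solution $\chi$ for $V'$. Then $d(\chi(\tau),h_0)=O(\log\tau)$. Hence all solutions for $V'$ within a given distance of $\chi$ have defect $O(e^{-\eps\tau/2})$, uniformly, for the perturbed system. By \eqref{comp}, $d(\kappa^\sharp,\chi)$ is bounded.

Let $\chi_T$ be the solution for $V'$ with $\chi_T(T)=\kappa^\sharp(T)$. By \eqref{comp}, $d(\chi_T,\chi)$ is bounded on $[T,\infty)$ independently of $T$. A further use of \eqref{comp} gives $\sup_{\tau\ge T}d(\kappa^\sharp,\chi_T)\to0$ as $T\to\infty$. Each $\tilde v_*\chi_T$ converges, so $\tilde v_*\kappa^\sharp=u_*\kappa$ is Cauchy.

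\smallskip
\emph{Step 3: proof of (b).} We verify the hypotheses of Lemma \ref{crit}. We have $\dot uu^{-1}=\dot vv^{-1}-N_u=O(t^{-1/2})$, and $\frac d{dt}X_u=[\dot uu^{-1},X_u]$ for constant $X$. So $u\star E$ converges to $G$ with all derivatives.

Let $K_G(h')=0$, and let $\kappa$ be the solution for the model with $u_*\kappa(T)=h'$. By Step 2 and \eqref{comp}, $u_*\kappa$ converges, and it is bounded on $[T,\infty)$ independently of $T$. The estimates that follow are therefore uniform in $T$.

Define $y(t)\in\cH^\times$ by $\dot y=-\frac12yK_V(\kappa)$, with $y_*\kappa=h_0$ at time $T$. Then $y_*\kappa=h_0$ for all $t\ge T$, and
\[
\dot yy^{-1}\,=\,-\tfrac12\big(N_y+N_y^*+[A_y,A_y^*]\big)\,.
\]
Since $yu^{-1}$ and its inverse are bounded, $\alpha_y$, $\beta_y$ and $\dot yy^{-1}$ are $O(t^{-1/2})$. By \eqref{deform} and \eqref{model},
\[
K_{y\star E}(h_0)\,=\,(1-\Pi)[\alpha_y,\alpha_y^*]\,.
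\]
Let $\sigma(t)\in\ker\Pi$ be the self--adjoint solution of $P\sigma=-K_{y\star E}(h_0)$. Then $\sigma=O(t^{-1})$ and $\dot\sigma=O(t^{-3/2})$ in every $C^k$ norm. The linearization of $K_{y\star E}$ at $h_0$ is $P+O(t^{-1/2})$. So $h_0e^\sigma$ has defect $O(t^{-3/2})$ for $y\star E$. Comparing it with $y_*h$ by \eqref{comp}, we get
\[
d(h(t),\kappa(t))\,\le\,d(h(T),\kappa(T))+CT^{-1/2}\qquad(t\ge T)\,.
\]
Thus Lemma \ref{crit} applies with $k_T=u_*\kappa$.
\end{proof}

\subsection{The general case}\label{ss:HN}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Q_1,Q_2,\dots$ be the Harder--Narasimhan quotients of $E$, with slopes $\mu_1>\mu_2>\cdots$. Apply Proposition \ref{ss} to $Q_j$ with $B=-\mu_j/2$, and call the resulting family $u_j$. Refine the Harder--Narasimhan filtration by the iterated filtrations, and identify $E$ smoothly with $Q:=\bigoplus Q_j$. Then
\[
u\,:=\,\bigoplus\nolimits_je^{-\mu_jt/2}u_j
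\]
has the form stated in the theorem. The systems $E$ and $Q$ differ by blocks $Q_j\to Q_i$ with $i<j$, and the $u_j^{\pm1}$ grow at most polynomially. So $u\star E$ and $u\star Q$ differ by $O(e^{-\eps t})$ with all derivatives. It follows that $u\cdot E\to G$, and that $u\star E$ tends to $G$ equipped with $B=-\bigoplus\mu_j/2$.

Let $h'$ be a metric with $K=0$ for this last system. By Lemma \ref{hodge}, the $Q_j$ are orthogonal for $h'$. Let $h_T$ be the solution for $Q$ with $u_*h_T(T)=h'$. It is a direct sum of solutions, so $k_T:=u_*h_T$ converges by Proposition \ref{ss}. By \eqref{comp} and \eqref{Kt}, the family $k_T$ and its mean curvature are bounded independently of $T$. Lemma \ref{reg} then gives a uniform $C^1$ bound. So by \eqref{deform}, $k_T$ has defect $O(e^{-\eps t})$ for $u\star E$. Now \eqref{comp} and Lemma \ref{crit} complete the proof.
\end{proof}

\section{Some consequences}\label{s:cons}

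The next three subsections prove Theorem \ref{C}.

\subsection{Decay of the mean curvature}

Let $E$ be a semistable flat Higgs bundle, and take $B=-\mu(E)/2$. Put $\theta:=1$ if $\xi_g=0$, and $\theta:=\frac12$ otherwise. By Proposition \ref{ss}, $u_*h=h_\infty e^s$ with $s\to0$ in $C^\infty$. The operators $P$ and $\Pi$ are the same for $h_\infty$ as for $h_0$.

Let $Y:=K(h)_u=K_{u\cdot E}(h_\infty e^s)$. By \eqref{deform} and Proposition \ref{ss}, we have $K_{u\cdot E}(h_\infty e^{\Pi s})=O(t^{-\theta})$. Linearizing along the segment from $\Pi s$ to $s$ gives, in $L^2$,
\[
Y\,=\,Ps+o\big(\|s-\Pi s\|_{L^2_2}\big)+O(t^{-\theta})\,.
\]
Since $\|s-\Pi s\|_{L^2_2}\le C\|Ps\|_{L^2}$ and $\Pi P=0$, we get $\|\Pi Y\|_{L^2}\le o(\|Y\|_{L^2})+Ct^{-\theta}$.

As $B$ is scalar, $\ker\cD_G=\cH$. So $\|\cD_GY\|_{L^2}\ge c\|Y-\Pi Y\|_{L^2}$ for some $c>0$. Also $\cD_{u\cdot E}-\cD_G$ is of order zero and tends to zero. Hence for large $t$,
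\[
\|\cD_EK\|_{L^2}\,\ge\,c'\|K\|_{L^2}-Ct^{-\theta}\,.
\]
By \eqref{Kt}, the function $I=\int_M|K|^2$ satisfies $\dot I\le-c''I+Ct^{-2\theta}$, so $I=O(t^{-2\theta})$. The parabolic mean value inequality for $|K|^2$ gives $\sup_M|K|=O(t^{-\theta})$.

\subsection{Zero drift}

Let $\xi_g=0$. By Proposition \ref{ss} (c), the factor $e^{-tN}$ may be omitted. By Lemma \ref{alg}, $\fR_j=\fR^j$.

The weight filtration of \cite[Section 1.3]{HKKP17}, for the lattice of subsystems of degree zero and the rank function, is the unique filtration satisfying three conditions. The first is that $V_{\le\lambda}/V_{<\lambda'}$ be semisimple for $0\le\lambda-\lambda'<1$, which is admissibility. The second is $\tr w=0$. The third is that every graded $\fA$--submodule of $\gr V$ preserved by the degree $-1$ action of $\fR$ have total weight at most zero, which is semistability of $V'$. So it is the filtration of Lemma \ref{weight}. The iteration in \cite{HKKP17} passes to the lattice of those submodules of total weight zero, as Definition \ref{iter} does. This proves Theorem \ref{C} (i).

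\subsection{Nonzero drift}

Let $\xi_g\ne0$. Choose a real closed form $\eta$ with $\xi_g[\eta]=1$. After adding an exact form, $a^{ij}\partial_i\eta_j=1$. Let $E$ be the trivial bundle of rank two with $\nabla=d+\eta\,e_{12}$ and $\varphi=0$, where the $e_{ij}$ are the matrix units. It is semistable of degree zero, and $G$ is trivial. We have
\[
N=e_{12}\,,\qquad w=\operatorname{diag}(-\tfrac12,\tfrac12)\,,\qquad
u(t)=\begin{pmatrix}t^{-1/4}&-t^{3/4}\\0&t^{1/4}\end{pmatrix}.
\]
So the eigenvalues of $h(t)$ are of order $t^{\pm3/2}$, while the weights of \cite{HKKP17} would predict $t^{\pm1/2}$.

The first basis vector has squared length of order $t^{-1/2}$. Every vector not proportional to it has squared length of order $t^{3/2}$, and $\det h(t)$ is of order one. Hence $h(t)$ is not uniformly equivalent to any family that is diagonal in a fixed basis. So Theorem \ref{B} cannot hold with $N=0$.

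Finally, $u(t)u(t+\sqrt t)^{-1}\to e^N$, which is not unitary for any metric. Since $\sup_M|K|$ does not increase,
\[
\sqrt t\,\sup_M|K(h(t))|\,\ge\,d\big(h(t),h(t+\sqrt t)\big)\,\longrightarrow\,d\big(h_\infty,(e^N)_*h_\infty\big)\,>\,0\,.
\]
This completes the proof of Theorem \ref{C}.

\subsection{An example}

The drift can also change the weights themselves. Let $M$ be the quotient of $\RR^3$ by the integral Heisenberg group, acting by
\[
(p,q,z)\,\longmapsto\,(p+a,\,q+b,\,z+aq+c)\,,\qquad a,b,c\in\mathbb Z\,.
\]
Take $g=dp^2+dq^2+(dz-p\,dq)^2$. Let $E$ be the flat bundle with holonomy $1+ae_{12}+be_{23}+ce_{13}$, and $\varphi=0$. All flat subbundles of $E^{\oplus n}$ have degree zero, so $\fR$ is the algebra of strictly upper triangular matrices.

The coordinates $(p,q,z)$ define a special affine structure with $\xi_g=0$. The coefficients of $\log t$ are then $-1,0,1$.

The coordinates $(p+q^2/2,q,z)$ define another special affine structure, with $\xi_g[dp]=-\frac14$ and $\xi_g[dq]=0$. By \eqref{c}, $N$ is a nonzero multiple of $e_{12}$ modulo $\fR^2$. Hence $\fR_3=\CC e_{13}$ and $\fR_4=0$. Admissibility now reads
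\[
\lambda_2-\lambda_1\ge1\,,\qquad\lambda_3-\lambda_2\ge1\,,\qquad\lambda_3-\lambda_1\ge3\,,
\]
and the coefficients of $\log t$ are $-\frac32,0,\frac32$.

\end{document}
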